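\documentclass[letterpaper,12pt]{amsart}

\title[Sliding to the nearest ultrametrics]{A short proof of the sliding theorem for L-infinity nearest points in Bergman fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\berg}{\tilde{\mathcal{B}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tconv}{tconv}

\begin{document}

\begin{abstract}
The points of the Bergman fan of a matroid that are $l^\infty$-nearest to a given vector form a tropical polytope. Bernstein proved that a finite generating set is obtained from the largest such point by repeatedly sliding flats down, and that each tropical vertex has at most one flat that can slide. We give a short, self-contained proof of this theorem. A single reduction step, repeated, writes any nearest point as a tropical convex combination of the generators. For the matroid of a complete graph, the theorem describes the ultrametrics nearest to a dissimilarity map.

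\smallskip
\noindent\textbf{MSC Classes:} 14T15, 05B35
\end{abstract}

\maketitle

\section{Introduction}

When species evolve at a common rate, the distances between them form an ultrametric, and the tree underlying that ultrametric records their history. Measured distances are rarely exactly ultrametric, so one looks for an ultrametric close to the data. Chepoi and Fichet \cite{chepoi} showed how to find one that is closest in the $l^\infty$-norm. It need not be the only one, and Bernstein and Long \cite{bernstein-long} gave examples in which the closest ultrametrics have many different trees. One therefore wants to describe all of them.

Matroids are a natural setting for this problem. Ardila and Klivans \cite{ardila-klivans} identified the space of ultrametrics with the Bergman fan of the matroid of a complete graph. Ardila \cite{ardila} extended subdominant ultrametrics to all matroids, and Feichtner and Sturmfels \cite{feichtner-sturmfels} subdivided every Bergman fan using nested sets, which take the place of trees. In this setting Bernstein \cite{bernstein} proved that the $l^\infty$-nearest points are the tropical convex hull of a finite set, produced from the largest nearest point by moves called \emph{slides}. He also proved that at a tropical vertex at most one flat can slide. These statements make up the main theorem of \cite{bernstein}, which is Theorem~\ref{thm:main} below.

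The proof in \cite{bernstein} is the only one we know of. It uses the fact that a tropical polytope is generated by its vertices, establishes the restriction on vertices, and then uses that restriction to build a sequence of slides ending at a given vertex $v$. At each stage the topology of the current point $w$ is compared with that of $v$. If the first is contained in the second, one works in a common resolution. If not, one follows the tropical segment from $w$ to $v$ and analyzes the point at which a flat disappears from the topology.

Our proof needs none of these steps. Given any nearest point $v$ that is not a generator, take a minimal generator $w\ge v$ and a coordinate where $w-v$ attains its maximum $\lambda$. We show that $v$ itself can slide at this coordinate, and that the result $v'$ satisfies
\[
    v=\max\{v',\,w-\lambda\one\}.
\]
Repeating this with $v'$ finishes the proof. The restriction on vertices is a separate argument of one paragraph. Both parts rest on the fact that an ultrametric has the same maximum on a set as on its closure.

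Several ideas are taken from \cite{bernstein}: proving finiteness by restricting the possible coordinates, sliding while staying above a target, and taking the tropical sum of two slides. An identity of the displayed form also occurs there, to exclude one subcase. What is new is the choice of the coordinate with the largest gap, which makes the identity hold at every non-generator, together with the induction that slides $v$ itself. The facts we need about nested sets are due to Feichtner and Kozlov \cite{feichtner-kozlov}, and we include their proofs.

Yu \cite{yu} showed that a generator with only one flat that can slide need not be a vertex, using a general test of Allamigeon, Gaubert, and Goubault \cite{agg}. Characterizing the vertices was left open in \cite{bernstein}. As a by-product of our method, Proposition~\ref{prop:vertices} supplies the missing condition. It plays no part in the proof of the main theorem.

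Section~\ref{sec:tropical} fixes our conventions for tropical convexity. Section~\ref{sec:trees} states the theorem for trees. Section~\ref{sec:nested} introduces nested sets and proves the one lemma that we need. Section~\ref{sec:main} proves the theorem for all matroids, and Section~\ref{sec:example} runs the proof on an example.

\section{Background on tropical convexity}\label{sec:tropical}

Let $E$ be a nonempty finite set. We order $\rr^E$ coordinatewise and write $\one$ for the all-ones vector. For $y,z\in\rr^E$ and $\mu\in\rr$, let $y\oplus z$ be the coordinatewise maximum and let $\mu\odot z:=z+\mu\one$.

A set $P\subseteq\rr^E$ is \emph{tropically convex} if $y\oplus(\mu\odot z)\in P$ for all $y,z\in P$ and $\mu\le0$. The \emph{tropical convex hull} $\tconv(V)$ is the smallest tropically convex set containing $V$, and it is a \emph{tropical polytope} when $V$ is finite. A point $v$ of a tropical polytope $P$ is a \emph{tropical vertex} if it cannot be written as $y\oplus(\mu\odot z)$ with $y,z\in P\setminus\{v\}$ and $\mu\le 0$. The tropical vertices form the minimal generating set of $P$ \cite[Theorem~3.2]{gaubert-katz}, so this terminology agrees with that of \cite{bernstein}. We use only the definitions.

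\section{The theorem for phylogenetics: sliding nodes of trees}\label{sec:trees}

A \emph{dissimilarity map} on $n\ge2$ species assigns a real number to each unordered pair of them. Consider a rooted tree whose leaves are the species and whose internal nodes each have at least two children. We identify a node with the set of leaves below it. Give the internal nodes real weights that weakly increase toward the root, and assign to each pair of species the weight of its lowest common ancestor. The dissimilarity maps arising in this way are the \emph{ultrametrics}. Each ultrametric has a unique representation with strictly increasing weights, whose tree is its \emph{topology}. It can also be represented on any \emph{resolution} of its topology, that is, any binary tree refining it.

Fix a dissimilarity map $x$. Among the ultrametrics $l^\infty$-nearest to $x$ there is a coordinatewise largest one, $x^m$ \cite{chepoi}. Represent a nearest ultrametric on a resolution of its topology. An internal node is \emph{mobile} if its weight can be lowered, with all other weights fixed, so that the weights still weakly increase toward the root and the ultrametric is still nearest to $x$. Lowering it as far as possible is called \emph{sliding it all the way down}.

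\begin{thm}[Bernstein \cite{bernstein}]\label{thm:trees}
Let $V$ consist of $x^m$ and all ultrametrics obtained from it by repeatedly choosing a resolution and sliding a mobile node all the way down. Then $V$ is finite, $\tconv(V)$ is the set of ultrametrics $l^\infty$-nearest to $x$, and each tropical vertex of this set has at most one mobile node.
\end{thm}

We will deduce this from Theorem~\ref{thm:main}.

\section{Bergman fans, nested sets, and resolutions}\label{sec:nested}

This section sets up the matroid versions of the notions above. Let $\calm$ be a matroid on $E$ with rank function $r$ and closure operator $\cl$. We assume that $\calm$ has no loops, since otherwise its Bergman fan is empty. The \emph{components} of a flat $X$ are the connected components of $\calm|X$. They are flats, $\calm|X$ is their direct sum, and every nonempty connected subset of $X$ lies in one of them \cite[Chapter~4]{oxley}. For $w\in\rr^E$ and $A\subseteq E$ we write
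\[
    w(A):=\max_{e\in A}w_e,\qquad w(\emptyset):=-\infty .
\]
The \emph{sublevel sets} of $w$ are the sets $\{w\le t\}:=\{e\in E:w_e\le t\}$ for $t\in\rr$. As $E$ is finite, they include the sets $\{w<t\}$.

\begin{defn}
A vector $w\in\rr^E$ is an \emph{$\calm$-ultrametric} if its maximum on each circuit is attained at least twice. These vectors make up the \emph{Bergman fan} $\berg(\calm)$.
\end{defn}

A set is a flat exactly when no circuit has just one element outside it. So $w$ is an $\calm$-ultrametric if and only if all its sublevel sets are flats, and in that case $w(\cl A)=w(A)$ for all $A\subseteq E$. Since intersections of flats are flats, $\berg(\calm)$ is tropically convex.

\begin{defn}
A \emph{nested set} is a family $\cals$ of nonempty connected flats, including the components of $E$, such that the union of two or more pairwise incomparable members always has disconnected closure.
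\end{defn}

\begin{prop}[{\cite[Proposition~2.8]{feichtner-kozlov}}]\label{prop:nested}
\leavevmode
\begin{enumerate}
\item[(a)] The union of any subfamily of a nested set is a flat, and its components are the maximal members of the subfamily.
\item[(b)] The components of the flats in a chain of flats ending at $E$ form a nested set.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $X$ be the closure of the union. Each component of $X$ is spanned by the maximal members that it contains. Being connected, it contains exactly one of them, and so equals it.

(b) Given two or more pairwise incomparable components, choose one, $F$, that comes from the largest flat $X$ involved. The closure of their union lies in $X$ and strictly contains $F$, so it is disconnected.
\end{proof}

For a member $F$ of a nested set $\cals$, let $F^-$ be the union of the members strictly contained in $F$, and put $D_F:=F\setminus F^-$. Both depend on $\cals$. By Proposition~\ref{prop:nested}(a), $F^-$ is a flat properly contained in $F$, and incomparable members are disjoint. Hence the sets $D_F$ partition $E$. A weighting $\alpha:\cals\to\rr$ is \emph{compatible} if it is weakly increasing under inclusion. It then \emph{represents} the vector $w$ that equals $\alpha(F)$ on each $D_F$, and we have $\alpha(F)=w(F)$. The set $\{w\le t\}$ is the union of the members of weight at most $t$, so $w$ is an $\calm$-ultrametric.

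\begin{defn}
The \emph{topology} $\calt(w)$ of an $\calm$-ultrametric $w$ is the nested set formed by the components of its sublevel sets. A \emph{resolution} of $\calt(w)$ is a nested set $\cals\supseteq\calt(w)$ such that $r(F)-r(F^-)\le1$ for all $F\in\cals$.
\end{defn}

The weighting $\alpha(F)=w(F)$ represents $w$ on every nested set $\cals\supseteq\calt(w)$. Indeed, if $e\in D_F$, then $F$ lies in the component of $\{w\le w_e\}$ containing $e$, so $w(F)=w_e$. By Proposition~\ref{prop:nested}(a), $\calt(w)$ is the unique nested set on which $w$ is represented by a strictly increasing weighting. In other words, it indexes the cone of the nested set fan having $w$ in its relative interior, which is the definition used in \cite{bernstein}.

If $F$ belongs to a resolution and $e\in D_F$, then $F=\cl(F^-\cup\{e\})$. Therefore
\begin{equation}\label{eq:key}
    y(F)=\max\{y(F^-),\,y_e\}\qquad\text{for all } y\in\berg(\calm)\text{ and } e\in D_F .
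\end{equation}
Here $y$ may have any topology. This is why we will never have to compare the topologies of two points.

\begin{lemma}\label{lem:resolve}
Let $w\in\berg(\calm)$ and $e\in E$. Then some resolution of $\calt(w)$ has a member $F$ with $e\in D_F$ and $w(F^-)<w_e$.
\end{lemma}
\begin{proof}
Put $A:=\{w<w_e\}$ and $A':=\cl(A\cup\{e\})\subseteq\{w\le w_e\}$. The sublevel sets of $w$ and the flat $A'$ form a chain. Extend it to a maximal chain of flats $\emptyset=X_0\subsetneq\dots\subsetneq X_k=E$, and let $\cals\supseteq\calt(w)$ be the nested set of components of the $X_i$.

Let $F\in\cals$, and let $i$ be least with $F\subseteq X_i$, so that $F$ is a component of $X_i$. The components of $X_{i-1}$ that meet $F$ lie strictly inside $F$, and no component of an $X_j$ with $j\ge i$ does. Thus $F^-=F\cap X_{i-1}$, and
\[
    r(X_i)-1=r(X_{i-1})\le r(F^-)+r(X_i\setminus F)=r(F^-)+r(X_i)-r(F).
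\]
So $\cals$ is a resolution. Since $A$ and $A'$ are consecutive in the chain, the component $F$ of $A'$ containing $e$ has $F^-=F\cap A$, as required.
\end{proof}

\section{L-infinity nearest points in Bergman fans of matroids}\label{sec:main}

Fix $x\in\rr^E$, and let $\delta$ be its $l^\infty$-distance from the nonempty closed set $\berg(\calm)$. With $\ell:=x-\delta\one$ and $u:=x+\delta\one$, the set of nearest points is
\[
    C:=\{w\in\berg(\calm):\ell\le w\le u\}.
\]
It is nonempty, compact, and tropically convex, so it has a largest element $x^m$. This is the largest $\calm$-ultrametric below $u$, that is, the subdominant $\calm$-ultrametric of $x$ \cite{ardila} translated by $\delta\one$.

\begin{defn}[\cite{bernstein}]
Represent $w\in C$ on a resolution $\cals$ of $\calt(w)$. A flat $F\in\cals$ is \emph{mobile} if its weight can be lowered, with all other weights fixed, so that the weighting remains compatible and still represents a point of $C$. Lowering it as far as possible is called \emph{sliding $F$ all the way down}.
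\end{defn}

Lowering the weight of $F$ to $s$ changes only the coordinates in $D_F$. Compatibility requires $s\ge w(F^-)$, and membership in $C$ requires $s\ge\ell(D_F)$. So $F$ is mobile if and only if
\begin{equation}\label{eq:mobile}
    \max\{w(F^-),\,\ell(D_F)\}<w(F),
\end{equation}
and sliding $F$ all the way down replaces the coordinates in $D_F$ by the left side of \eqref{eq:mobile}.

\begin{thm}[Bernstein \cite{bernstein}]\label{thm:main}
Put $S_0:=\{x^m\}$. For $i\ge1$, let $S_i$ consist of all points that result from taking $w\in S_{i-1}$, choosing a resolution of $\calt(w)$, and sliding one of its mobile flats all the way down. Let $V:=\bigcup_iS_i$. Then
\begin{enumerate}
\item $V$ is finite,
\item $\tconv(V)=C$, and
\item if $v$ is a tropical vertex of $C$, then at most one flat is mobile in $v$, over all resolutions of $\calt(v)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) When a flat of $w$ slides all the way down, its new weight is a coordinate of $w$ or of $\ell$. So from any starting point in $C$, only finitely many points can be reached by such slides.

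\medskip
(2) Since $V\subseteq C$, we have $\tconv(V)\subseteq C$. Conversely, let $v\in C\setminus V$. As $x^m\ge v$ and $V$ is finite, we can choose $w\in V$ minimal subject to $w\ge v$. We claim that
\begin{equation}\label{eq:slack}
    v_f<w_f\quad\Longrightarrow\quad \ell_f<v_f .
\end{equation}
Suppose instead that $\ell_f=v_f<w_f$. Let $G$ be the flat given by Lemma~\ref{lem:resolve} for $w$ and $f$, and put $s:=\max\{w(G^-),\ell_f\}<w_f$. By \eqref{eq:key},
\[
    \ell(G)\le v(G)=\max\{v(G^-),v_f\}\le s .
\]
So by \eqref{eq:mobile}, $G$ is mobile in $w$ and slides all the way down to $s$. The resulting point of $V$ is still at least $v$, contrary to the minimality of $w$. This proves \eqref{eq:slack}.

Now choose $e$ maximizing $w_e-v_e$, and call the maximum $\lambda$. Then $\lambda>0$, and the $\calm$-ultrametric $y:=w-\lambda\one$ satisfies $y\le v$ and $y_e=v_e$. Let $F$ be the flat given by Lemma~\ref{lem:resolve} for $v$ and $e$. We have
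\[
    y(F^-)\le v(F^-)<v_e=y(F),
\]
so \eqref{eq:key} gives $y_f=v_e=v_f$ for every $f\in D_F$. In particular $v<w$ on $D_F$, and so $\ell<v$ on $D_F$ by \eqref{eq:slack}. Hence $F$ is mobile in $v$. Let $v'\in C$ be the result of sliding it all the way down. Both $v'$ and $y$ are at most $v$. The first agrees with $v$ outside $D_F$ and the second agrees with $v$ on $D_F$, so
\begin{equation}\label{eq:step}
    v=v'\oplus\bigl((-\lambda)\odot w\bigr).
\end{equation}
Thus $v$ lies in $\tconv(V)$ if $v'$ does. If $v'\notin V$, repeat the argument with $v'$ in place of $v$. The points so produced decrease and, as in (1), lie in a finite set. So the process ends at a point of $V$, and $v\in\tconv(V)$.

\medskip
(3) Let $F$ and $G$ be mobile in $v$, possibly in different resolutions, and let $y$ and $z$ be the respective results of sliding them all the way down. Since $v$ is a vertex, $y\oplus z\ne v$. So some coordinate $e$ is lowered by both slides. Put $t:=v_e=v(F)=v(G)$. After $F$ slides, it is maximal among the members of its resolution with weight less than $t$. By Proposition~\ref{prop:nested}(a), $F$ is therefore a component of $\{y<t\}$. Also $y_e<t$ and $y(G^-)\le v(G^-)<t$, so $G\subseteq\{y<t\}$ by \eqref{eq:key}. As $G$ is connected and meets $F$, we get $G\subseteq F$. By symmetry, $F=G$.
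\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Take $\calm$ to be the matroid of $K_n$. Its nonempty connected flats are the edge sets of cliques on at least two vertices. Its nested sets are the rooted trees, with each internal node corresponding to the clique $F$ on its leaves (see \cite{ardila-klivans,feichtner-sturmfels}). The set $D_F$ consists of the pairs whose lowest common ancestor is that node, and $r(F)-r(F^-)$ is one less than the number of its children. So the definitions of Section~\ref{sec:trees} are special cases of the ones above, and Theorem~\ref{thm:main} applies.
\end{proof}

The same tools determine which of the points allowed by Theorem~\ref{thm:main}(3) are vertices.

\begin{prop}\label{prop:vertices}
A point $v\in C$ with no mobile flat is a tropical vertex of $C$. If $v$ has exactly one mobile flat $F$, of weight $t$, then $v$ is a tropical vertex if and only if $F$ is contained in
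\[
    K:=\cl\{e\in E: v_e<t\text{ or }u_e=t\}.
\]
\end{prop}
\begin{proof}
First observe that if $y\in C\setminus\{v\}$ and $y\le v$, then $v$ has a mobile flat $G$ with $y(G)<v(G)$. Indeed, pick $e$ with $y_e<v_e$ and let $G$ be given by Lemma~\ref{lem:resolve} for $v$ and $e$. Then $\ell(G)\le y(G)<v_e$ by \eqref{eq:key}, so \eqref{eq:mobile} holds.

Suppose that $v$ is not a vertex, say $v=y\oplus((-\lambda)\odot z)$ with $y,z\in C\setminus\{v\}$ and $\lambda\ge0$. By the observation, $v$ has a mobile flat. If $F$ is the only one, then $y(F)<t$, so $z(F)=t+\lambda$. If $\lambda$ were $0$, the observation would also give $z(F)<t$. Hence $\lambda>0$. It follows that $z_e<t+\lambda$ whenever $v_e<t$ or $u_e=t$. Thus $z(K)<z(F)$, and $F\not\subseteq K$.

Conversely, suppose that $F\not\subseteq K$. Since $F^-\subseteq K$ and $F=\cl(F^-\cup\{e\})$ for each $e\in D_F$, the set $D_F$ is disjoint from $K$. Note that $\{v<t\}\subseteq K\subseteq\{v\le t\}$. Obtain $z$ from $v$ by adding a small $\varepsilon>0$ to the coordinates in $\{v\le t\}\setminus K$. These coordinates include $D_F$, and all have $u_e>t$. The sublevel sets of $z$ are $K$ and those of $v$, so $z\in C\setminus\{v\}$. If $v'$ results from sliding $F$ all the way down in $v$, then $v=v'\oplus((-\varepsilon)\odot z)$. So $v$ is not a vertex.
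\end{proof}

\section{Example on four species}\label{sec:example}

We illustrate the proof on a dissimilarity map from \cite{yu}. List the pairs of species in the order $12,13,14,23,24,34$, and let $x=(6,6,5,14,12,9)$. Then $\delta=4$, $x^m=(10,10,9,10,10,10)$, and
\[
    \ell=(2,2,1,10,8,5),\qquad u=(10,10,9,18,16,13).
\]
Consider the nearest ultrametric $v=(10,7,3,10,10,7)$. Its tree has the nodes $\{1,4\}$, $\{1,3,4\}$, and $\{1,2,3,4\}$, with weights $3$, $7$, and $10$.

The minimal element of $V$ above $v$ is $w=(10,9,9,10,10,9)$. The largest coordinate of $w-v$ is $6$, at the pair $14$. Sliding the node $\{1,4\}$ of $v$ all the way down gives $v'=(10,7,1,10,10,7)$. The minimal element of $V$ above $v'$ is $w'=(10,9,1,10,10,9)$. Now the largest gap is $2$, at the pairs $13$ and $34$. Sliding the node $\{1,3,4\}$ of $v'$ gives $v''=(10,5,1,10,10,5)$, which lies in $V$. Two applications of \eqref{eq:step} yield
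\[
    v=v''\oplus\bigl((-2)\odot w'\bigr)\oplus\bigl((-6)\odot w\bigr).
\]

The generators $w'$ and $(10,2,9,10,10,9)$ each have $F=\{13,14,34\}$ as their only mobile flat, with weight $9$. In Proposition~\ref{prop:vertices}, the first has $K=\{14\}$ and the second has $K=\cl\{13,14\}=F$. So only the second is a tropical vertex, in agreement with the list computed in \cite{yu}.

\end{document}
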